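\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{linthm}{Linearization theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\R P^1}
\newcommand{\s}{\mathbf s}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[A short proof of global rigidity]{A short proof of global rigidity for solvable group actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burslem and Wilkinson proved that the faithful real-analytic actions of $\BS(1,n)$ on the circle form countably infinitely many conjugacy classes, each containing a lift of the affine action through a rational map. We give a short, self-contained proof. The contraction principle produces a global semiconjugacy to the affine action, and its growth at the periodic points forces it to be analytic. The same method gives their $C^r$ rigidity theorem and their classification of solvable groups of circle diffeomorphisms.
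\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short proof of the main theorem of Burslem and Wilkinson \cite{BW}, which classifies the faithful real-analytic actions on the circle of the group
\[
\BS(1,n)=\langle a,b\mid aba^{-1}=b^n\rangle,\qquad n\ge2 .
\]
Let $f$ and $g$ be the diffeomorphisms by which $a$ and $b$ act. The heart of the theorem is to solve the equations
\begin{equation}\label{e=main}
\pi\circ g=\pi+1,\qquad \pi\circ f=n\pi
\end{equation}
by a function $\pi$ on the circle that has finitely many poles and is elsewhere an analytic local diffeomorphism. We do this in two steps:
\begin{itemize}
\item Off the periodic points of $g$, the system \eqref{e=main} has exactly one locally bounded solution, by the contraction principle.
\item This solution is automatically analytic. The first equation makes it asymptotic to some $Cx^{-s}$ at a periodic point. The second then makes it equal to $Cx^{-s}$ in a coordinate that linearizes a power of $f$.
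\end{itemize}
Because $\pi$ is defined globally, and for the whole group, from the outset, there are no local models to glue and no roots of diffeomorphisms to identify. Approximation by a trigonometric polynomial then supplies the rational map.

Sections~\ref{s=covers}--\ref{s=main} contain the complete proof. The last two sections are not needed for it. They show that the method also proves the other two classification theorems of \cite{BW}.

\section{Statement of results}

\subsection{Notation and definitions}

We identify $S^1$ with $\RP=\R\cup\{\infty\}$, and let $r\in\{2,3,\dots,\infty,\omega\}$. The \emph{standard representation} $\rho_n$ of $\BS(1,n)$ is given by $\rho_n(a)(x)=nx$ and $\rho_n(b)(x)=x+1$. The following notions come from \cite{BW}.

\begin{defn}
A map $\pi\colon S^1\to\RP$ is a \emph{$C^r$ ramified cover} (over $\infty$) if:
\begin{enumerate}
\item its set of \emph{poles} $P=\pi^{-1}(\infty)$ is finite and nonempty;
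\item on $S^1\setminus P$ it is $C^r$, with nowhere vanishing derivative;
\item near each $q\in P$ it equals $\pm y^{-s(q)}$, for some $C^r$ coordinate $y$ centered at $q$ and some integer $s(q)\ge1$.
\end{enumerate}
A diffeomorphism $k$ of $S^1$ is a \emph{$\pi$--ramified lift} of an affine map $A$ if $\pi\circ k=A\circ\pi$. A representation $\rho$ is a \emph{$\pi$--ramified lift} of $\rho_n$ if $\pi\circ\rho(\gamma)=\rho_n(\gamma)\circ\pi$ for all $\gamma$, that is, if $f=\rho(a)$ and $g=\rho(b)$ satisfy \eqref{e=main}.
\end{defn}

A ramified cover maps each component of $S^1\setminus P$, or \emph{arc}, diffeomorphically onto $\R$. For $r=\omega$, condition (3) just says that $\pi$ is meromorphic at $q$ with a pole of order $s(q)$, as one sees by taking a root.

\begin{defn}
A \emph{signature} $\s$ consists of a finite nonempty set $P\subset S^1$, an integer $s(q)\ge1$ for each $q\in P$, and a direction on each arc of $S^1\setminus P$, such that the direction reverses across $q$ exactly when $s(q)$ is even. An \emph{isomorphism} of signatures is a bijection between their arcs that is induced by a homeomorphism of $S^1$ respecting all these data.
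\end{defn}

A ramified cover has a signature, in which each arc points the way $\pi$ increases. There are countably many signatures up to isomorphism, and each has a finite group of automorphisms $\Sym(\s)$. Since arcs are directed, an isomorphism either preserves or reverses the orientation of $S^1$.

\subsection{Rigidity of $\BS(1,n)$}

The main theorem is \cite[Theorem 1.1]{BW}.

\begin{theorem}\label{t=main}
Let $n\ge2$.
\begin{enumerate}
\item Every faithful representation $\BS(1,n)\to\Diff^\omega(S^1)$ is conjugate, by an element of $\Diff^\omega_+(S^1)$, to an $R$--ramified lift of $\rho_n$, where the ramified cover $R$ is a rational function.
\item The set of $\Diff^\omega(S^1)$--conjugacy classes of faithful representations is countably infinite.
\item If $\rho\colon\BS(1,n)\to\Diff^\omega(S^1)$ is not faithful, then $\rho(b)$ has finite order.
\end{enumerate}
\end{theorem}

Part (2) comes with a list of the classes, equivalent to the one in \cite[Section 2.1]{BW}. Consider \emph{pairs} $(\s,\eta)$, where $\s$ is a signature and $\eta\colon\BS(1,n)\to\Sym(\s)$ is a homomorphism. Two pairs are \emph{equivalent} if $\eta_2=\zeta\eta_1\zeta^{-1}$ for some isomorphism $\zeta\colon\s_1\to\s_2$.

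\begin{theorem}\label{t=list}
Conjugacy classes of faithful representations $\BS(1,n)\to\Diff^\omega(S^1)$ correspond bijectively to equivalence classes of pairs. This remains true if all diffeomorphisms and isomorphisms are required to preserve orientation. Every $C^1$ conjugacy between faithful analytic representations is analytic.
\end{theorem}

For a representation $\rho$ with $f=\rho(a)$, let $\sigma(\rho)$ be the supremum of those numbers $|(f^k)'(p)|^{1/k}$, with $k\ge1$ and $f^k(p)=p$, that do not exceed $1$. The next result is \cite[Theorem 1.3]{BW}.

\begin{theorem}\label{t=cr}
Let $\rho\colon\BS(1,n)\to\Diff^r(S^1)$ be faithful, with $2\le r\le\infty$. Assume $\sigma(\rho)\le n^{-1/(r-1)}$ if $r$ is finite, and $\sigma(\rho)<1$ if $r=\infty$. Then some element of $\Diff^r_+(S^1)$ conjugates $\rho$ to an analytic representation, which is unique up to conjugacy in $\Diff_+^\omega(S^1)$.
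\end{theorem}

The proof in \cite{BW}, the only earlier proof of Theorem~\ref{t=main} that we know, goes from local to global. It puts powers of $f$ and $g$ into normal form at a common fixed point, using a case analysis of jets, linearization, the Szekeres vector field and Kopell's lemma. It then glues the normal forms, and recovers $f$ and $g$ from their powers by lifting flows and computing centralizers. In the analytic case the local step can instead be done with the Schwarzian derivative \cite[Section 3.1]{BW}, or quoted from the classification of solvable groups of germs \cite{CM,EISV,Nak}, but the later steps remain. Of these ingredients we keep only linearization. The rational covers are obtained in \cite[Proposition 2.2]{BW} from an explicit formula whose lengthy verification is omitted. Lemma~\ref{l=rational} below replaces it.

Several of our tools are borrowed. The contraction in Lemma~\ref{l=contract} is the usual construction of a semiconjugacy to an expanding map, which goes back to Shub and Franks \cite{Sh,Fr}. Farb and Franks \cite{FF} already applied Shub's theorem to the local rigidity of $\rho_n$. Topological semiconjugacies to affine actions were obtained in class $C^2$ by Navas \cite{Nav1}, and in class $C^1$ by Guelman and Liousse \cite{GL} and by Bonatti, Monteverde, Navas and Rivas \cite{BMNR}. The last paper also shows that for $C^r$ actions on an interval, $r\ge2$, the conjugacy is $C^r$ in the interior. Lemma~\ref{l=cesaro} is the Ces\`aro argument behind the classical asymptotics at a parabolic fixed point. Lemma~\ref{l=lift} and the use of rotation numbers are taken from \cite{BW}.

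\subsection{Solvable subgroups}

Ghys \cite{Gh1} showed that solvable groups of orientation-preserving analytic circle diffeomorphisms are metabelian. The finer result below is \cite[Theorem 1.9]{BW}. A diffeomorphism other than the identity is \emph{infinitely flat} if it agrees with the identity to infinite order at some point. Analytic diffeomorphisms never are.

\begin{theorem}\label{t=solv}
Let $r\in\{\infty,\omega\}$, and let $\Gamma<\Diff^r(S^1)$ be solvable, with no infinitely flat elements. Then either:
\begin{enumerate}
\item $\Gamma$ is virtually abelian, so that for some $m\ge1$ all $m$th powers in $\Gamma$ commute; or
\item for some $h\in\Diff^r_+(S^1)$ and some rational ramified cover $R$, the group $h\Gamma h^{-1}$ consists of analytic $R$--ramified lifts of affine maps.
\end{enumerate}
\end{theorem}

\section{Ramified covers and their signatures}\label{s=covers}

We show that a ramified cover is determined by its signature up to a change of variable, and that every signature is realized by a rational function.

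\begin{lemma}\label{l=lift}
Let $\pi_1,\pi_2$ be $C^r$ ramified covers. The $C^1$ diffeomorphisms $h$ with $\pi_2\circ h=\pi_1$ correspond bijectively, through their action on arcs, to the isomorphisms from the signature of $\pi_1$ to that of $\pi_2$. All of them belong to $\Diff^r(S^1)$.
\end{lemma}

\begin{proof}
Such an $h$ respects poles and directions. It also respects the integers $s(q)$, which are the growth exponents of $|\pi_i|$ at the poles. So it induces an isomorphism.

Conversely, let $\zeta$ be an isomorphism. On each arc $I$ we are forced to put $h=(\pi_2|_{\zeta(I)})^{-1}\circ\pi_1$. These $C^r$ diffeomorphisms respect directions, so they extend to a homeomorphism $h$ of $S^1$ inducing $\zeta$. Near a pole and its image we have $\pi_i=\pm y_i^{-s}$, with the same $s$ for $i=1,2$. Hence $|y_2\circ h|=|y_1|$. Since $h$ is monotone, $y_2\circ h=\pm y_1$ with a constant sign. Thus $h$ is a $C^r$ diffeomorphism at the poles too.
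\end{proof}

\begin{lemma}\label{l=rational}
Every signature is the signature of a rational ramified cover.
\end{lemma}

\begin{proof}
Write $x=\tan(\theta/2)$, so that trigonometric polynomials in $\theta$ are rational functions of $x$. Rotations in $\theta$ are M\"obius maps, so we may assume $\infty\notin P$. By the parity rule, we can choose signs $\epsilon_q$ so that $R_q(x)=\epsilon_q(x-q)^{-s(q)}$ increases in the prescribed direction on both sides of $q$. Interpolating monotonically on each arc gives a $C^\infty$ ramified cover $\varphi$ that has the given signature and equals $R_q$ near each $q\in P$.

On $S^1\setminus P$ the function $|d\varphi/d\theta|$ is continuous and positive, and it tends to $\infty$ at $P$. So it is bounded below by some $\delta>0$. The function $w=\varphi-\sum_qR_q$ extends smoothly to $S^1$, so a partial sum $v$ of its Fourier series satisfies $|d(v-w)/d\theta|<\delta$ everywhere. The rational function
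\[
R=\sum_qR_q+v=\varphi+(v-w)
\]
has the same poles on $S^1$ as $\varphi$, with the same orders. Elsewhere $dR/d\theta$ is nonzero and has the sign of $d\varphi/d\theta$.
\end{proof}

\begin{cor}\label{c=rational}
Every $C^r$ ramified cover has the form $\pi=R\circ h$, where $R$ is a rational ramified cover and $h\in\Diff^r_+(S^1)$. If $k$ is a $\pi$--ramified lift of an affine map $A$, then $hkh^{-1}$ is an analytic $R$--ramified lift of $A$.
\end{cor}

\begin{proof}
Choose $R$ with the same signature as $\pi$, and apply Lemma~\ref{l=lift} to the identity isomorphism to get $h$. Then $R\circ(hkh^{-1})=A\circ R$. Both $R$ and $A\circ R$ are analytic ramified covers, so $hkh^{-1}$ is analytic by the same lemma.
\end{proof}

\section{The equations $\pi\circ g=\pi+1$ and $\pi\circ f=n\pi$}\label{s=equations}

We first solve \eqref{e=main} without asking for any regularity, not even continuity.

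\begin{lemma}\label{l=contract}
Let $f,g$ be homeomorphisms of $S^1$ with $fg=g^nf$, and let $P=\Per(g)$.
\begin{enumerate}
\item $P$ is nonempty and invariant under $f$ and $g$, and $P=\Fix(G)$ for some orientation-preserving power $G=g^m$, $m\ge1$.
\item If $U=S^1\setminus P$ has finitely many components, then \eqref{e=main} has exactly one locally bounded solution $\pi\colon U\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g$ reverses orientation, it has a fixed point. Otherwise its rotation number satisfies $n\rot(g)=\pm\rot(g)$ in $\R/\Z$, and so is rational. In both cases some $G=g^m$ preserves orientation and has a fixed point, and then $P=\Per(G)=\Fix(G)$. Also $f(P)=\Per(g^n)=P$.

(2) On each component of $U$, the map $G$ is conjugate to a nontrivial translation of $\R$. Hence there is a compact set $K\subset U$ whose images $g^j(K)$, $j\in\Z$, cover $U$, and each compact subset of $U$ meets $g^j(K)$ for only finitely many $j$.

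Let $E$ be the set of locally bounded functions $\alpha\colon U\to\R$ with $\alpha\circ g=\alpha+1$. It is nonempty, since it contains $p\mapsto\min\{j: p\in g^j(K)\}$. The difference of two elements of $E$ is $g$--invariant and bounded on $K$, hence bounded. So $E$ is a complete metric space in the uniform distance. Put $T\alpha=\frac1n\,\alpha\circ f$. Then
\[
(T\alpha)\circ g=\tfrac1n\,\alpha\circ g^n\circ f=T\alpha+1 ,
\]
so $T$ maps $E$ to itself, and it multiplies distances by $1/n$. Its unique fixed point is $\pi$.
\end{proof}

The central result is that such a solution is automatically regular. Call a fixed point of $G$ \emph{parabolic of order $s$}, where $s\ge1$ is an integer, if in a coordinate centered there
\begin{equation}\label{e=parabolic}
G(x)=x+cx^{s+1}+o(x^{s+1}),\qquad c\ne0 .
\end{equation}

\begin{prop}\label{p=regular}
Let $F,G\in\Diff^r_+(S^1)$. Suppose that $P=\Fix(G)$ is finite and nonempty, and that each point of $P$ is fixed by $F$ and is parabolic of some order for $G$. Let $\pi\colon S^1\setminus P\to\R$ be locally bounded, with
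\[
\pi\circ G=\pi+m,\qquad \pi\circ F=N\pi
\]
for real numbers $m>0$ and $N>1$. Then $\pi$, extended by $\infty$ on $P$, is a $C^r$ ramified cover.
\end{prop}

The proof uses a classical theorem and an averaging lemma.

\begin{linthm}
Let $F$ be a $C^r$ germ fixing $0\in\R$, with $\mu=F'(0)$ positive and different from $1$. Then there is a $C^r$ coordinate $y=x+o(x)$ with $y\circ F=\mu y$.
\end{linthm}

For Theorem~\ref{t=main} we need only the case $r=\omega$, $\mu<1$, due to Koenigs \cite{Koe}. There $y=\lim\mu^{-k}F^k$. The limit is uniform on a small complex disc, because the ratio of consecutive terms is $1+O(|F^k|)$ and $|F^k|$ decays geometrically. The case $2\le r\le\infty$ is Sternberg's theorem \cite{St}; see also \cite[Section 3.6]{Nav2}.

\begin{lemma}\label{l=cesaro}
Let $G$ be the germ at $0$ of a homeomorphism of $[0,\infty)$ that fixes only $0$. Let $\pi$ and $u$ be locally bounded functions, defined for small $x>0$. Suppose that $\pi\circ G=\pi+m$ with $m\neq0$, and that $u\circ G-u\to\ell\in\R$ as $x\to0$. Then $u/\pi\to\ell/m$ as $x\to0$.
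\end{lemma}

\begin{proof}
Subtracting $(\ell/m)\pi$ from $u$, we may assume $\ell=0$. Replacing $G$ by $G^{-1}$ if necessary, we may assume $G(x)<x$. Given $\varepsilon>0$, choose a small $x_0$ with $|u\circ G-u|\le\varepsilon$ on $(0,x_0]$. Let $M$ bound $|u|$ and $|\pi|$ on $J=[G(x_0),x_0]$. Each $x\in(0,x_0]$ lies in some $G^j(J)$ with $j\ge0$, and then
\[
|u(x)|\le M+j\varepsilon,\qquad |\pi(x)|\ge j|m|-M .
\]
As $x\to0$ we have $j\to\infty$, so $\limsup|u/\pi|\le\varepsilon/|m|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p=regular}]
Work in a coordinate $x$ centered at a point of $P$, where \eqref{e=parabolic} holds. The function $u=x^{-s}$ satisfies
\[
u\circ G-u=x^{-s}\bigl((1+cx^s+o(x^s))^{-s}-1\bigr)\longrightarrow-sc .
\]
By Lemma~\ref{l=cesaro}, applied on each side of $0$,
\[
x^s\pi(x)\longrightarrow C:=-\frac{m}{sc}\ne0\qquad\text{as }x\to0 .
\]
Letting $x\to0$ in $\pi(F(x))/\pi(x)=N$ shows that $\mu=F'(0)$ satisfies $\mu^sN=1$. In particular $\mu<1$. Let $y$ be the linearizing coordinate of $F$. The function $y^s\pi$ is $F$--invariant, because $\mu^sN=1$, and it tends to $C$ at $0$. All nearby forward orbits of $F$ converge to $0$, so
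\[
\pi=Cy^{-s}
\]
on a punctured neighborhood of $0$. Rescaling $y$ makes $C=\pm1$.

Finally, every $p\notin P$ has an iterate $G^j(p)$ in one of these neighborhoods. Since $\pi=\pi\circ G^j-jm$, the function $\pi$ is $C^r$ near $p$, with nonzero derivative.
\end{proof}

\section{Proof of Theorems~\ref{t=main} and~\ref{t=list}}\label{s=main}

Let $\rho\colon\BS(1,n)\to\Diff^\omega(S^1)$ be a representation, with $f=\rho(a)$ and $g=\rho(b)$.

\subsection*{Unfaithful representations}
By the rules $ab^j=b^{nj}a$ and $b^ja^{-1}=a^{-1}b^{nj}$, every element of $\BS(1,n)$ has the form $a^{-i}b^ja^k$, and so is conjugate to some $b^ja^t$. If $\rho$ is not faithful, then $g^jf^t=\id$ for some $(j,t)\ne(0,0)$. If $t=0$, then $g$ has finite order. If $t\ne0$, then $f^t$ commutes with $g$, so $g^{n^{|t|}}=g$, and again $g$ has finite order. This proves part (3) of Theorem~\ref{t=main}. It also shows that $\rho_n$ is faithful, and hence so is every ramified lift of $\rho_n$.

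\subsection*{Faithful representations}
Now let $\rho$ be faithful, and take $P$ and $G=g^m$ from Lemma~\ref{l=contract}. Since $G$ is analytic and is not the identity, $P$ is finite. So the lemma gives a locally bounded solution $\pi$ of \eqref{e=main} on $S^1\setminus P$.

Choose $l\ge1$ so that $F=f^l$ preserves orientation and fixes $P$ pointwise, and put $N=n^l$. Then
\begin{equation}\label{e=powers}
FGF^{-1}=G^N,\qquad \pi\circ G=\pi+m,\qquad \pi\circ F=N\pi .
\end{equation}
At $q\in P$ the first relation gives $G'(q)=G'(q)^N$, so $G'(q)=1$. By analyticity, $q$ is parabolic of some order. Proposition~\ref{p=regular} shows that $\pi$ is an analytic ramified cover, and by \eqref{e=main}, $\rho$ is a $\pi$--ramified lift of $\rho_n$. Corollary~\ref{c=rational} now proves part (1) of Theorem~\ref{t=main}.

\subsection*{The conjugacy classes}
The cover $\pi$ is determined by $\rho$. Indeed, the poles of any ramified cover satisfying \eqref{e=main} form a finite $g$--invariant set, and $g$ has no periodic point outside it because $\pi\circ g=\pi+1$. So the set of poles is $P$, and the uniqueness in Lemma~\ref{l=contract} applies. We attach to $\rho$ the signature $\s$ of $\pi$ and the action $\eta$ of $\rho$ on the arcs.

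For any analytic ramified cover $\pi$ with signature $\s$, the cover $\rho_n(\gamma)\circ\pi$ also has signature $\s$. By Lemma~\ref{l=lift}, the $\pi$--ramified lifts of $\rho_n(\gamma)$ correspond bijectively to the elements of $\Sym(\s)$. A composition of lifts is a lift of the composition. Hence the $\pi$--ramified lifts of $\rho_n$ correspond bijectively to the homomorphisms $\eta\colon\BS(1,n)\to\Sym(\s)$. So the data attached to $\rho$ form a pair, and by Lemma~\ref{l=rational} every pair occurs.

Let $\rho_1,\rho_2$ be faithful, with covers $\pi_1,\pi_2$. If $\rho_2=h\rho_1h^{-1}$ with $h\in\Diff^1(S^1)$, then $\pi_2\circ h$ solves \eqref{e=main} for $\rho_1$, so $\pi_2\circ h=\pi_1$ by Lemma~\ref{l=contract}. By Lemma~\ref{l=lift}, $h$ is analytic and induces an equivalence of the two pairs. Conversely, an equivalence of the pairs is induced by an analytic diffeomorphism $h$ with $\pi_2\circ h=\pi_1$. Then $h\rho_1h^{-1}$ and $\rho_2$ are $\pi_2$--ramified lifts of $\rho_n$ with the same action on arcs, so they are equal. Throughout, a diffeomorphism preserves orientation exactly when the isomorphism it induces does. This proves Theorem~\ref{t=list}.

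There are countably many signatures up to isomorphism, and each admits finitely many $\eta$, including the trivial one. The signatures of the covers $x+x^s$, for $s=1,3,5,\dots$, are pairwise nonisomorphic. So the set of conjugacy classes is countably infinite, which completes the proof of Theorem~\ref{t=main}. \qed

\section{Proof of Theorem~\ref{t=cr}}

To apply Proposition~\ref{p=regular} above, we used analyticity only to know that $P$ is finite and that its points are parabolic of some order. We now derive these two facts from the bound on $\sigma(\rho)$.

Take $P$ and $G=g^m$ from Lemma~\ref{l=contract}. The set $P$ is closed, nonempty and $f$--invariant, and $P\neq S^1$ because $\rho$ is faithful. By Denjoy's theorem, a $C^2$ circle diffeomorphism without periodic points is minimal. So some $F=f^l$ preserves orientation and has a fixed point. Put $N=n^l$. By hypothesis there is an integer $t$ with $1\le t\le r-1$ and $\sigma(\rho)^t\le1/n$. The derivative $\mu$ of $F$ at any fixed point therefore satisfies
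\begin{equation}\label{e=gap}
\mu>1\qquad\text{or}\qquad\mu^tN\le1 .
\end{equation}

First we show that $\partial P$ is finite, along the lines of \cite[Lemma 5.3]{BW}. The backward $F$--orbit of a point $p\in\partial P$ converges to a fixed point $q\in\partial P$ of $F$. As before, $G'(q)=1$. Suppose $\mu=F'(q)>1$. In a coordinate linearizing $F$ at $q$, every small $x$ satisfies
\[
G^{N^k}(x)=F^kGF^{-k}(x)=\mu^kG(\mu^{-k}x)\longrightarrow x\qquad(k\to\infty).
\]
So $x$ is recurrent for $G$, hence fixed, contradicting $q\in\partial P$. By \eqref{e=gap}, $q$ is attracting for $F$, which forces $p=q$. Thus the compact set $\partial P$ consists of attracting fixed points of $F$, and is finite. Lemma~\ref{l=contract} now gives a solution $\pi$ of \eqref{e=main} on $U=S^1\setminus P$, and \eqref{e=powers} holds.

Next, linearize $F$ at $q\in\partial P$, and suppose that $G(x)=x+o(x^{t+1})$. Then $u=x^{-t}$ satisfies $u\circ G-u\to0$. On a side of $q$ that lies in $U$, Lemma~\ref{l=cesaro} gives $|x^t\pi(x)|\to\infty$. But composing with $F$ multiplies $x^t\pi$ by $\mu^tN\le1$, so this function is bounded along forward orbits of $F$, a contradiction. Since $t+1\le r$, Taylor's formula shows that $q$ is parabolic of some order $s\le t$.

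In particular, every point of $\partial P$ is isolated in $P$, so $P=\partial P$. By Proposition~\ref{p=regular}, $\pi$ is a $C^r$ ramified cover. Corollary~\ref{c=rational} gives the conjugacy, and the last assertion of Theorem~\ref{t=list} gives uniqueness. \qed

\section{Proof of Theorem~\ref{t=solv}}

Assume that $\Gamma$ is not virtually abelian. Classical arguments (compare \cite{Gh1}) produce an abelian normal subgroup $B$ with a translation length $\tau$. We then repeat Section~\ref{s=equations} with $B$ in place of $g$. Note that a nontrivial element of $\Gamma$ has finitely many fixed points, since it would be infinitely flat at an accumulation point of them.

\subsection*{The subgroup $B$}
Being solvable, $\Gamma$ preserves a probability measure $\nu$. So the rotation number is a homomorphism on the orientation-preserving subgroup $\Gamma_+$ (see \cite[Section 2.2]{FF} or \cite{Gh2}). This subgroup contains a nontrivial commutator, which therefore has a fixed point, and $\nu$ is carried by its finite fixed set. Let $\Gamma_0$ consist of the elements of $\Gamma_+$ fixing the support of $\nu$ pointwise. It is normal of finite index in $\Gamma$, so $B=[\Gamma_0,\Gamma_0]$ is nontrivial and normal in $\Gamma$. Fix $G\in B\setminus\{\id\}$.

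Let $q$ be any point fixed by $\Gamma_0$, and let $B_q\supset B$ consist of the elements of $\Gamma_0$ with derivative $1$ at $q$. For each nontrivial element of $B_q$, the point $q$ is parabolic of some order. If $h_i(x)=x+c_ix^{s_i+1}+\cdots$, then
\[
h_1h_2(x)-h_2h_1(x)=(s_1-s_2)c_1c_2\,x^{s_1+s_2+1}+\cdots .
\]
So if $h_1,h_2\in B_q$ had different orders $s_1,s_2$, then $[h_1,h_2]$ and $[h_1,[h_1,h_2]]$ would have the different orders $s_1+s_2$ and $2s_1+s_2$. By induction, the derived series of $B_q$ would never terminate. Hence all nontrivial elements have the same order $s$, and the coefficient of $x^{s+1}$ in a fixed coordinate is an injective homomorphism $c_q\colon B_q\to\R$. In particular $B$ is abelian, and $B_q\ne\Gamma_0$.

Elements of $\Gamma_0$ preserve orientation and have fixed points, so they fix pointwise any finite set that they preserve. Since $B$ is abelian, all its nontrivial elements therefore have the same fixed set $P$. This set is $\Gamma$--invariant, and so is fixed pointwise by $\Gamma_0$.

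\subsection*{The translation length}
Direct each arc of $U=S^1\setminus P$ so that $G$ moves points forward. For $q\in P$ and $h\in B$ put
\[
\tau_q(h)=\frac{c_q(h)}{c_q(G)}=\lim_{x\to0}\frac{h(x)-x}{G(x)-x}.
\]
On either arc adjacent to $q$, the map $h$ moves points forward exactly when $\tau_q(h)>0$. So if $q,q'$ are the ends of an arc, then $\tau_q$ and $\tau_{q'}$ have the same sign on every element $h^jG^k$, which forces $\tau_q(h)=\tau_{q'}(h)$. Thus $\tau=\tau_q$ does not depend on $q$.

For $\gamma\in\Gamma$ we have $c_{\gamma(q)}(\gamma h\gamma^{-1})=\gamma'(q)^{-s}c_q(h)$. So there is $\lambda(\gamma)\ne0$ with
\[
\tau(\gamma h\gamma^{-1})=\lambda(\gamma)\tau(h)\qquad\text{for all }h\in B .
\]
Since $B_q\ne\Gamma_0$, some $F\in\Gamma_0$ has $N:=\lambda(F)=F'(q)^{-s}>1$. The group $\tau(B)$ contains every $N^{-k}$, so it is dense in $\R$.

\subsection*{The ramified cover}
Let $E$ be the set of locally bounded $\alpha\colon U\to\R$ with $\alpha\circ h=\alpha+\tau(h)$ for all $h\in B$. It is nonempty, by H\"older's construction: choose a point $p_0$ in each directed arc, and on that arc put
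\[
\alpha(p)=\sup\{\tau(h):h\in B,\ h(p_0)\le p\}.
\]
This function satisfies the required identity, and it is locally bounded because $j\le\alpha\le j+1$ between $G^j(p_0)$ and $G^{j+1}(p_0)$.

As in Lemma~\ref{l=contract}, $E$ is complete in the uniform distance, and the operators $T_\gamma\alpha=\lambda(\gamma)^{-1}\alpha\circ\gamma$ preserve it. Let $\pi$ be the fixed point of the contraction $T_F$. Then $\pi\circ G=\pi+1$ and $\pi\circ F=N\pi$, so $\pi$ is a $C^r$ ramified cover by Proposition~\ref{p=regular}.

For $\gamma\in\Gamma$, the function $w=T_\gamma\pi-\pi$ is continuous and $B$--invariant on $U$. On each arc, $\pi$ conjugates $B$ to the dense group of translations $\tau(B)$, so $w$ is constant there. In a coordinate centered at a pole, $x^kw$ extends smoothly across $0$ for large $k$. Comparing its $k$th derivatives from the two sides shows that the constants on adjacent arcs agree. Thus $w$ is a single constant, and
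\[
\pi\circ\gamma=\lambda(\gamma)(\pi+w).
\]
So every $\gamma\in\Gamma$ is a $\pi$--ramified lift of an affine map, and Corollary~\ref{c=rational} completes the proof. \qed

\end{document}
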